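# Optimal Wasserstein stability estimates in inverse transport theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bal and Jollivet showed that stationary inverse transport remains Hölder stable when errors on the albedo operator are measured in a 1-Wasserstein distance. We determine the optimal rate in every dimension $n\ge2$ and for every Hölder smoothness $\gamma>0$, without a smallness assumption. The rate changes form at $\gamma=n-1$, where a logarithm is necessary. For Lipschitz coefficients, this removes the logarithm from their three-dimensional estimate and gives the sharp rate $(\varepsilon\log(1/\varepsilon))^{1/2}$ in the plane.

The same rates hold in $L^1$, for possibly discontinuous coefficients, when only one Wasserstein distance, taken jointly in sources and detectors, is controlled. We also find the optimal effect of an unknown instrument blur, and we allow scattering up to the boundary.

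**Keywords:** linear transport; albedo operator; optimal stability; Wasserstein distance.

## 1. Introduction

This paper concerns the recovery of the absorption $\sigma$ and the scattering coefficient $k$ in the equation
$$v\cdot\nabla u+\sigma(x,v)u=\int_V k(x,v',v)u(x,v')\,dv'\ \text{ in }X\times V,\qquad u=g\ \text{ on }\Gamma_-. \tag{1.1}$$
Here $X\subset\mathbb R^n$, $n\ge2$, is open, bounded and convex, $V=\mathbb S^{n-1}$, and $\Gamma_-$, $\Gamma_+$ are the incoming and outgoing boundaries. The data are given by the albedo operator $A:g\mapsto u|_{\Gamma_+}$.

A narrow beam and a slightly displaced copy of it are far apart in $L^1$. For this reason, Bal and Jollivet [1] measure errors by $W_{1,\kappa}(\mu,\nu)=W_\kappa(\mu-\nu)$, where $\kappa\ge1$ and
$$W_\kappa(\mu)=\sup\{\langle\mu,\phi\rangle:\ |\phi|\le1,\ \operatorname{Lip}\phi\le\kappa\}.$$
They assume that the coefficients are Lipschitz and that $k$ vanishes near $\partial X$. If the error is at most $\varepsilon$ for every unit source, they recover the attenuated scattering coefficient with accuracy $(\varepsilon/\kappa)^{1/2}\vee\varepsilon$ for $n\ge4$, and with a further logarithm for $n=3$. Their paper contains no estimate on $k$ for $n=2$ and no lower bound.

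Our first objective is the optimal rate. It is governed by nearly forward and nearly backward scattering. If a particle is deflected by an angle close to $0$ or $\pi$, with sine $\theta$, then moving the collision by $s$ along the beam moves the outgoing line by only $s\theta$. Detectors of resolution $\eta$ therefore locate the collision to within $\eta/\theta$. For coefficients of smoothness $\gamma$, this suggests an error $\int(\eta/\theta)^\gamma\theta^{n-2}d\theta$, and a transition at $\gamma=n-1$. We prove that multiple scattering causes no further loss and that the resulting rate is attained.

Our second objective is to weaken the error model. We regard $A$ as one measure on pairs of incoming and outgoing lines and control a single Wasserstein distance between such measures. Sources and detectors then play the same role, and a small fraction of the sources may be entirely wrong.

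Section 2 states the results and Section 3 contains the forward theory. The estimates on multiple scattering are stated in Section 4, applied in Section 5, and proved in Section 6.

We build on the singular decomposition of Choulli and Stefanov [5], the stability theory of [2, 8, 13], and the gauge invariance found by Stefanov and Tamasan [10]. Blurred data were first treated in [3]. Test functions localized near the single scattering set, and the treatment of source errors by duality, come from [1]. The planar estimates of Stefanov and Uhlmann [11] and of [8] require small $k$, so we prove the planar bound that we need (Proposition 4.3). Its proof adapts the one-sided solutions of Faddeev [12] and the transformation operators used for hyperbolic systems [9]. The recent instability results [4, 6] address optically thick media and other collision or measurement models. We do not track the dependence of our constants on the optical thickness.

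## 2. Measurement setting and main results

After a dilation, $\overline X\subset\{|x|<1/2\}$. We write $B$ for the unit ball, extend all coefficients by zero, and denote by $\tau_\pm(x,v)$ the exit times from $X$ in the directions $\pm v$. The integral form of (1.1) involves the operator
$$Ku(x,v)=\int_0^{\tau_-(x,v)}e^{-\int_0^t\sigma(x-sv,v)ds}\int_Vk(x-tv,v',v)u(x-tv,v')\,dv'dt .$$
We compare two media $(\sigma_j,k_j)$, $j=1,2$, and $\Delta$ denotes the difference between a quantity for medium 1 and the same quantity for medium 2. We always assume
$$|\sigma_j|,\ |k_j|\le M,\qquad \|(I-K_j)^{-1}\|_{L^1(X\times V)\to L^1(X\times V)}\le M. \tag{H}$$
The second condition quantifies the solvability assumption of [1].

Let $\mathcal L=\{\ell=(z,v):v\in V,\ z\perp v\}\subset\mathbb R^{2n}$ be the set of oriented lines, with measure $d\ell=dz\,dv$. Let $\pi(x,v)=(x-(x\cdot v)v,v)$. This Lipschitz map identifies $\Gamma_\pm$, with its flux measure, with the set of lines meeting $X$.

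Let $\alpha_{\ell'}$ be the outgoing measure on $\mathcal L$ produced by a unit beam along $\ell'$. It equals $\delta_{\ell'}$ if $\ell'$ misses $X$. Put $\alpha=d\ell'\,\alpha_{\ell'}(d\ell)$, a measure on $\mathcal L\times\mathcal L$. The uniform and joint errors are
$$\varepsilon_\infty=\operatorname*{ess\,sup}_{\ell'}W_\kappa(\Delta\alpha_{\ell'}),\qquad \varepsilon_1=W_\kappa(\Delta\alpha).$$
By testing against a countable dense family of functions, we have
$$\varepsilon_1\le C\varepsilon_\infty\le C'\sup_{\|g\|_{L^1}=1}W_{1,\kappa}(A_1g,A_2g).$$
The last quantity, computed on $\Gamma_+$, is the error used in [1].

Define the attenuations
$$E^\pm(x,v)=e^{-\int_0^\infty\sigma(x\pm tv,v)dt},\quad E(\pi(x,v))=(E^-E^+)(x,v),\quad \tilde E(x,v',v)=E^-(x,v')E^+(x,v).$$
For $\ell'=(z',v')$ and $p\in\{1,\infty\}$, set
$$D(\ell')=|\Delta E(\ell')|+\int_{\mathbb R}\int_V|\Delta(\tilde Ek)|(z'+sv',v',v)\,dv\,ds,\qquad N_p=\|D\|_{L^p(\mathcal L)}.$$
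The two terms of $D$ are the quantities estimated in [1].

For $\gamma=m+\beta$ with $m\in\mathbb N\cup\{0\}$ and $0<\beta\le1$, the space $C^\gamma$ means $C^{m,\beta}$. We use two regularity conditions.

* $(\mathrm R^\gamma_\infty)$, for $\gamma\le1$: the $C^\gamma$ norms of $\sigma_j$ on $\overline X\times V$ and of $k_j$ on $\overline X\times V^2$ are at most $M$.
* $(\mathrm R^\gamma_1)$, for $\gamma\le1$: we have
$$\|k_j(\cdot+y,v',v)-k_j(\cdot,w',w)\|_{L^1(\mathbb R^n)}\le M(|y|+|v'-w'|+|v-w|)^\gamma,$$
and likewise for $\sigma_j$. This allows jumps across interfaces of finite perimeter.

For $\gamma>1$, both conditions mean that the extensions by zero have $C^\gamma$ norm at most $M$.

The rates are as follows, for $\eta,t\in[0,1]$.

| | $\rho(\eta)$ | $\omega(t)$ |
|---|---|---|
| $\gamma<n-1$ | $\eta^\gamma$ | $t^{\gamma/(\gamma+1)}$ |
| $\gamma=n-1$ | $\eta^{n-1}\log(e/\eta)$ | $t^{(n-1)/n}\log^{1/n}(e/t)$ |
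| $\gamma>n-1$ | $\eta^{(\gamma+n-1)/2}$ | $t^{(\gamma+n-1)/(\gamma+n+1)}$ |

We set $\omega(t)=1$ for $t>1$. The two functions are related by $\omega(\eta\rho(\eta))\asymp\rho(\eta)$. Constants $c,C$ depend only on $n,\gamma,X,M$, and never on $\kappa$.

**Theorem 2.1 (uniform errors).** *Let $n\ge2$ and $\gamma>0$. Under* (H) *and* $(\mathrm R^\gamma_\infty)$,
$$N_\infty\le C\big(\omega(\varepsilon_\infty/\kappa)\vee\varepsilon_\infty\big).$$
*Under* (H) *alone, $\|\Delta E\|_\infty\le C\big((\varepsilon_\infty/\kappa)^{(n-1)/n}\vee\varepsilon_\infty\big)$.*

Under $(\mathrm R^\gamma_\infty)$ the function $D$ is continuous on the lines meeting $X$, so the bound holds on each of them. For $\gamma=1$, the theorem contains [1, Theorem 2.1], with $\omega(t)=t^{1/2}$ for all $n\ge3$ and $\omega(t)=(t\log(e/t))^{1/2}$ for $n=2$. The second assertion is the ballistic estimate of [1], stated without regularity.

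An *instrument of width $h$* is a Markov kernel $\mathcal B$ on $\mathcal L\times\mathcal L$ that moves each point by at most $h$ on average. It describes blurring, binning or misalignment of sources and detectors, and it need not be known.

**Theorem 2.2 (joint errors).** *Let $n\ge2$ and $\gamma>0$, and assume* (H) *and* $(\mathrm R^\gamma_1)$. *Let $\mathcal B$ be an instrument of width $h\in[0,1]$ and put $\varepsilon=W_\kappa(\mathcal B\alpha_1-\mathcal B\alpha_2)$. Then*
$$N_1\le C\big(\omega(\varepsilon/\kappa)\vee\varepsilon\big)+C\rho(h).$$

For $\mathcal B=I$ we have $h=0$ and $\varepsilon=\varepsilon_1$. For $\gamma=1$ and $n\ge3$, the instrument costs $h$, whereas counting it as a measurement error, as in [1], costs $h^{1/2}$.

**Theorem 2.3 (approximate sources).** *Assume* (H) *and* $(\mathrm R^\gamma_\infty)$ *with $\gamma\ge1$. Let $\partial X$ be $C^2$ with positive curvatures. Suppose that for every unit source $g$ there are sources $g_1,g_2$ with*
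$$W_{1,\kappa}(g,g_1)+W_{1,\kappa}(g,g_2)\le\delta,\qquad W_{1,\kappa}(A_1g_1,A_2g_2)\le\varepsilon .$$
*Then the conclusions of Theorem 2.1 hold with $\varepsilon+\delta$ in place of $\varepsilon_\infty$.*

Here $k_j$ need not vanish near $\partial X$ when $\gamma=1$. This answers the question at the end of [1, Section 3].

**Theorem 2.4 (optimality).** *Let $n\ge2$, $\gamma>0$ and $M\ge2$. There are pairs of media with $\sigma_j=0$ and $k_j\ge0$, satisfying* (H) *and both regularity conditions, with the following properties.*

1. *For every $\kappa\ge1$ and $0<\varepsilon\le c$, some pair has $\sup_{\|g\|_{L^1}=1}W_{1,\kappa}(A_1g,A_2g)\le\varepsilon$ and $N_1\ge c(\omega(\varepsilon/\kappa)\vee\varepsilon)$.*
2. *For every $0<h\le c$, some pair and some instrument of width $h$ have $N_1\ge c\rho(h)$, while $\mathcal B\Delta\alpha$ has total variation at most $C_mh^m$ for every $m$.*

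Since $N_1\le CN_\infty$, the bounds on $N_p$ in all three theorems are optimal. We make no optimality claim for $\Delta E$ alone. The last statement shows that regularity plays a different role in the plane.

**Proposition 2.5.** *Let $\kappa=1$ and consider sequences of pairs satisfying only* (H), *with $M\ge2$ fixed. If $n\ge3$ and $\varepsilon_1\to0$, then $\Delta(\tilde Ek)\to0$ weakly. If $n=2$, there is a sequence with $\sigma_j=0$, $k_j\ge0$, $\varepsilon_\infty\to0$ and $\int(k_2-k_1)\ge c$.*

Estimates on gauge classes follow as in [8] and [1, Theorem 2.3]. Replace medium 1 by the gauge equivalent medium $(\sigma_1',k_1')$ with $\sigma_1'=\sigma_2+\tau^{-1}\log(E_2/E_1)$, where $\tau=\tau_++\tau_-$. This preserves $E_1$ and $\tilde E_1k_1$, and $\log E^\pm$ now differs between the two media by at most $|\Delta\log E|$. Hence
$$\|\sigma_1'-\sigma_2\|_{L^1}+\|k_1'-k_2\|_{L^1}\le CN_1,\qquad \|\tau(\sigma_1'-\sigma_2)\|_\infty\le CN_\infty.$$

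## 3. Forward theory

From now on $\|\cdot\|$ is the total variation norm, $\theta(v,w)=|v\wedge w|$, and norms in $\ell'$ are taken over lines meeting $B$. A bounded Lipschitz function on a subset extends to the whole space with the same bounds. We therefore define test functions only where they are needed.

### 3.1. The collision measure

The function $E^+u$ solves (1.1) with no absorption, with incoming data $Eg$, and with the kernel
$$f(x,v',v)=(\tilde Ek)(x,v',v)\big/E(\pi(x,v')).$$
Put
$$Pu=\int_Vf(x,v',v)u(x,v')\,dv',\qquad Tu=\int_0^\infty u(x-tv,v)\,dt.$$
On $X\times V$, multiplication by $E^+$ conjugates $K$ to $TP$. Hence $(I-PT)^{-1}=I+P(I-TP)^{-1}T$ is bounded on $L^1(B\times V)$.

Let $s_{\ell'}$ be arc length on $\ell'$ and let $J_{\ell'}=s_{\ell'}\otimes\delta_{v'}$. Then
$$\alpha_{\ell'}=E(\ell')(\delta_{\ell'}+\pi_*\nu),\qquad \nu=PJ_{\ell'}+\mu,\qquad \mu=PT\nu=(I-PT)^{-1}PTPJ_{\ell'}. \tag{3.1}$$
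The three parts are the ballistic, single and multiple scattering contributions. We suppress the dependence of $\nu$ and $\mu$ on $\ell'$.

Write $q=f_1-f_2$ and $Q=P_1-P_2$. For $\ell=(z,w)$, let $q_\ell(s,v)=q(z+sw,w,v)$ and $\bar q(\ell)=\|q_\ell\|_{L^1}$. Then $N_p\asymp\|\Delta E\|_p+\|\bar q\|_p$, and $N_p\le C$. Moreover,
$$\Delta\nu=QJ_{\ell'}+QT\nu_2+P_1T\Delta\nu. \tag{3.2}$$

**Lemma 3.1.** *Under* (H) *there are positive measures $\bar\nu_{\ell'}$ on $B$ such that*
$$|\nu_j|\le\bar\nu_{\ell'}\otimes dv,\qquad\|\bar\nu_{\ell'}\|\le C,\qquad\int\bar\nu_{(z',v')}\,dz'\le C\,dx\quad\text{for each }v'. \tag{3.3}$$
*The operator*
$$\mathcal G_rF(\ell')=\int\bar\nu_{\ell'}(dy)\int_{\theta(v',w)\le r}F(\pi(y,w))\,dw$$
*has norm at most $Cr^{n-1}$ on $L^1$ and on $L^\infty$. Finally, $\big\|\,\|\Delta\nu\|\,\big\|_p\le CN_p$ and $\|\Delta\alpha\|\le CN_1$.*

*Proof.* Let $\mathcal I$ be the operator on $B$ with kernel $|x-y|^{1-n}$. In polar coordinates,
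$$|\nu|\le\bar\nu\otimes dv\quad\Longrightarrow\quad|PT\nu|(x,v)\le C\|f\|_\infty\,\mathcal I\bar\nu(x). \tag{3.4}$$
Thus $\|\nu\|\le C$. The function $\mu^*=\operatorname{ess\,sup}_v|\mu|$ has $L^1$ norm at most $C\|\nu\|$, and it satisfies $\mu^*\le C\mathcal Is_{\ell'}+C\mathcal I\mu^*$. Iterate this inequality and use that $\mathcal I^{n+1}$ maps $L^1$ to $L^\infty$. We may then take
$$\bar\nu_{\ell'}=C\Big(1+\sum_{i=0}^{n+1}\mathcal I^is_{\ell'}\Big).$$
Since $\int s_{(z',v')}dz'=dx$, we obtain (3.3) and the bounds on $\mathcal G_r$.

The first two terms on the right of (3.2) have total mass at most $\bar q+\mathcal G_1\bar q$. Inverting $I-P_1T$ as in (3.1) gives the last assertions. ∎

The proof applies to any two media supported in $B$ with these bounds on $f_j$ and $(I-P_jT)^{-1}$.

### 3.2. Regularity along lines

Fix $p\in\{1,\infty\}$ and assume $(\mathrm R_p^\gamma)$. We call a family $F_\eta(\ell')\ge0$ *negligible* if, for every $\zeta>0$,
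$$\|F_\eta\|_p\le\zeta N_p+C_\zeta\rho(\eta)\qquad\text{for all }\eta\le\eta_\zeta .$$
Here $C_\zeta$ and $\eta_\zeta$ are uniform over the class of media. For small $\eta$ we shall use
$$\eta^\gamma+\eta^{(\gamma+n-1)/2}\le C\rho(\eta),\qquad \int_{\sqrt\eta}^1(\eta/\theta)^\gamma\theta^{n-2}d\theta\asymp\rho(\eta). \tag{3.5}$$

We need a standard inequality of Landau–Kolmogorov type. The notation $\operatorname{avg}$ stands for the mean value.

**Lemma 3.2.** *Let $F$ be a Banach-valued function with $C^\gamma$ norm at most $C$. If $|y-y_0|\le\delta\le\lambda$, then*
$$\|F(y)\|\le C\operatorname*{avg}_{B(y_0,\lambda)}\|F\|+C\lambda^\gamma,\qquad\|F(y)-F(y_0)\|\le C\frac\delta\lambda\operatorname*{avg}_{B(y_0,\lambda)}\|F\|+C\lambda^\gamma .$$
*On a manifold we take $\lambda$ small. Let $Z$ be the $\delta$-neighborhood of a point of $\mathbb R$, or of a point or great circle of $V$, of codimension $m\ge1$. Then*
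$$\int_Z\|F\|\le C\zeta\int\|F\|+C_\zeta\delta^{\gamma+m}. \tag{3.6}$$

*Proof.* The Taylor polynomial of $F$ approximates it within $C\lambda^\gamma$ on the ball, and norms on polynomials of bounded degree are equivalent. This gives the first two bounds. Integrate the first over $y=y_0\in Z$ with $\lambda=\delta/\zeta$. The set $Z$ occupies a fraction at most $C\zeta$ of each ball of radius $\lambda$, which gives (3.6). If $\delta/\zeta$ is not small, (3.6) is trivial. ∎

For a line of direction $w$, write $\theta=\theta(v,w)$. For a function $F(s,v)$ along this line, define
$$[F]_\eta=\iint\Big(\operatorname*{avg}_{|t|\le\eta/\theta}|F(s+t,v)-F(s,v)|+\operatorname*{avg}_{|\bar v-v|\le\eta}|F(s,\bar v)-F(s,v)|+\min\big(1,\tfrac\eta\theta\big)|F|\Big)ds\,dv. \tag{3.7}$$
Set
$$m_\eta[f](\ell)=\sup_{s_0}\,[1_{s>s_0}f_\ell]_\eta,\qquad\Theta_r(\ell')=|\Delta\nu|\big(\{\theta(v,v')\le r\}\big).$$

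**Lemma 3.3.** *If $\gamma\le1$, then $\|m_\eta[f_j]\|_p\le C\rho(\eta)$. For every $\gamma>0$ and every fixed $\Lambda$, the families $m_{\Lambda\eta}[q]$ and $\Theta_{\Lambda\eta}$ are negligible.*

*Proof.* Truncation at $s_0$ increases (3.7) by at most
$$\iint 1_{|s-s_0|\le\eta/\theta}|F|\,ds\,dv. \tag{3.8}$$

*Case $\gamma\le1$.* Here $\int_V\min(1,\eta/\theta)^\gamma dv\le C\rho(\eta)$. This bounds (3.8) and the last term of (3.7). It remains to show that a shift $t$ in $s$ costs $C\min(1,|t|)^\gamma$, and that the angular term is $O(\eta^\gamma)$.

For $p=1$, integration along rays shows that $E_j^\pm$ satisfies the inequality in $(\mathrm R_1^\gamma)$ on bounded sets. So does the product $f_j$. Both bounds follow because $d\ell\,ds=dx\,dw$.

For $p=\infty$ and $x,\bar x$ on one chord of direction $w$,
$$|f_j(x,w,v)-f_j(\bar x,w,\bar v)|\le C(|x-\bar x|+|v-\bar v|)^\gamma+C|\tau_+(x,v)-\tau_+(\bar x,\bar v)|.$$
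The function $\tau_+(\cdot,v)$ is concave and bounded, so its variation along a chord is at most $C$. On a great circle, $\tau_+(x,\cdot)$ is the radial function of a planar convex set, so its variation is at most the perimeter of that set. Averaging over great circles gives the angular bound.

Finally, (3.3) gives $\Theta_{\Lambda\eta}\le C(\Lambda\eta)^{n-1}\le C_\Lambda\rho(\eta)$.

*Case $\gamma>1$.* Now $f_j$ is bounded in $C^\gamma$. We may take $\Lambda=1$ for $m$, since $\rho(\Lambda\eta)\le C_\Lambda\rho(\eta)$. By (3.6), the directions with $\theta<\sqrt\eta$ contribute to (3.7) and (3.8) at most
$$C\iint_{\theta<2\sqrt\eta}|q_\ell|\le C\zeta\bar q+C_\zeta\eta^{(\gamma+n-1)/2}.$$
For $\theta\ge\sqrt\eta$, apply Lemma 3.2 with $\lambda=\delta/\zeta$ to the $L^1(ds)$-valued maps $t\mapsto q_\ell(\cdot+t,v)$ and $v\mapsto q_\ell(\cdot,v)$, and apply (3.6) to (3.8). These terms total at most
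$$C\zeta\bar q+C_\zeta\int_{\theta\ge\sqrt\eta}(\eta/\theta)^\gamma dv.$$
The last term of (3.7) contributes at most $\sqrt\eta\,\bar q$. We conclude by (3.5).

Since $\nu_j=P_j(J_{\ell'}+T\nu_j)$, the map $v\mapsto\Delta\nu(\cdot,v)$ is bounded in $C^\gamma$ with values in measures on $B$. Hence (3.6) gives $\Theta_r\le C\zeta\|\Delta\nu\|+C_\zeta r^{\gamma+n-1}$. ∎

### 3.3. Lipschitz regularity of the backward problem

The weight used below is related to the kinetic distance of [7].

**Lemma 3.4.** *Assume* (H) *and* $(\mathrm R^1_\infty)$, *and let $\partial X$ be $C^2$ with positive curvatures. If $|\phi|\le1$ and $\operatorname{Lip}\phi\le\kappa$ on $\Gamma_+$, then $|A^*\phi|\le C$ and $\operatorname{Lip}(A^*\phi)\le C\kappa$ on $\Gamma_-$.*

*Proof.* Let $d$ be the distance to $\partial X$, which is concave, and let $\mathbf n$ be the outer normal. The square of the Minkowski functional of $X$ is uniformly convex. On a chord of length $\tau$ and direction $v$, this gives $d\ge cs(\tau-s)$ at arc length $s$, and $|\mathbf n\cdot v|\ge c\tau$ at both ends. At the exit point we also have $d(x)\le\tau_+\,\mathbf n\cdot v\le C(\mathbf n\cdot v)^2$. Therefore
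$$\int_{\rm chord}d^{-1/2}ds\le C,\qquad|\nabla_x\tau_+|=(\mathbf n\cdot v)^{-1}\le Cd^{-1/2}. \tag{3.9}$$
In addition, $\tau_+$ is Lipschitz on $\Gamma_-$ [1, Lemma 3.8].

The function $A^*\phi$ is the trace of the solution of
$$w=E^+\phi(x+\tau_+v,v)+\tilde Kw,\qquad\tilde Kw=\int_0^{\tau_+}e^{-\int_0^t\sigma(x+sv,v)ds}F(x+tv,v)\,dt,$$
where $F(x,v)=\int k(x,v,v')w(x,v')\,dv'$. By duality, $(I-\tilde K)^{-1}$ is bounded on $L^\infty$, so $|w|\le C$.

For small $y$, put $X_y=X\cap(X-y)$ and $w_y=1_{X_y}(w(x+y,v)-w(x,v))$. Subtracting the two equations and using (3.9) gives
$$w_y=1_{X_y}(\tilde Kw_y+S),\qquad|S|\le C\kappa|y|\big(d(x)^{-1/2}+d(x+y)^{-1/2}\big).$$
Hence $Z=\tilde Kw_y$ satisfies
$$(I-\tilde K)Z=\tilde K(1_{X_y}S)-\tilde K(1_{X\setminus X_y}Z).$$
By (3.9), the first term on the right is $O(\kappa|y|)$ and the second is $O(|y|^{1/2}\|Z\|_\infty)$. Thus $\|Z\|_\infty\le C\kappa|y|$. It follows that $|\nabla_xF|\le C\kappa d^{-1/2}$, and by concavity of $d$,
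$$|F(x,v)-F(\bar x,\bar v)|\le C\kappa|x-\bar x|\big(d(x)^{-1/2}+d(\bar x)^{-1/2}\big)+C|v-\bar v|.$$

Take two points of $\Gamma_-$ at distance $\delta$, with chord lengths $\tau\le\bar\tau$, and parametrize both chords by $[0,1]$. Their lengths and corresponding points differ by $O(\delta)$. The mean values of $d^{-1/2}$ on them are $O(1/\tau)$ and $O(1/\bar\tau)$. The two values of $w$ therefore differ by at most $C\kappa\delta\big(1+\tau(1/\tau+1/\bar\tau)\big)\le C\kappa\delta$. ∎

## 4. Estimates on multiple scattering

We state here the three estimates needed for the inverse problem. Their proofs are given in Section 6.

For $n\ge3$, single scattering is carried by the lines meeting $\ell'$. Let $\mathcal N$ be the set of $(x,v)\in B\times V$ such that $\pi(x,v)$ passes within distance $3\eta$ of $\ell'$.

**Proposition 4.1.** *Let $n\ge3$, and assume* (H) *and* $(\mathrm R_p^\gamma)$. *Then $\int_{\mathcal N}|\Delta\mu|$ is negligible.*

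For $n=2$, the lines meeting $\ell'$ in $X$ form an open set, and this separation is unavailable. Use the coordinates $(z,\vartheta)$ on $\mathcal L$, where $v=(\cos\vartheta,\sin\vartheta)$ and $z=x\cdot v^\perp$. Let $\mathcal A$ be the average over shifts of size at most $\eta$ in each coordinate.

**Proposition 4.2.** *Let $n=2$, and assume* (H) *and* $(\mathrm R_p^\gamma)$. *Then $\|(I-\mathcal A)\pi_*\Delta\nu\|$ is negligible.*

**Proposition 4.3.** *Let $n=2$, assume* (H), *and put $\bar t(\ell')=\|\pi_*\Delta\nu\|$. Then $\|\bar q\|_p\le C\|\bar t\|_p$ for $p=1,\infty$.*

## 5. Proofs of the main results

### 5.1. Proof of Theorem 2.1

Put $e_\eta(\ell')=W_{1/\eta}(\Delta\alpha_{\ell'})$. We prove, for both values of $p$, that $(\mathrm R_p^\gamma)$ implies
$$N_p\le C\big(\|e_\eta\|_p+\rho(\eta)\big),\qquad0<\eta\le1. \tag{5.1}$$
Since $N_p\le C$, we may assume that $\eta$ is small.

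Test (3.1) with $\phi=(1-|v-v'|/\eta)_+$. We have $|\langle\pi_*\nu_2,\phi\rangle|\le C\eta^{n-1}\le1/2$, so
$$|\Delta E|\le2e_\eta+C\Theta_\eta,\qquad W_{1/\eta}(\pi_*\Delta\nu)\le C(e_\eta+\Theta_\eta). \tag{5.2}$$
The second bound follows from the first and from $\pi_*\nu_j=\alpha_{j,\ell'}/E_j-\delta_{\ell'}$.

*Dimension $n\ge3$.* Let $U_1$ and $U_2$ be the averaging operators in $s$ and in $v$ that appear in (3.7). Both are symmetric contractions on $L^1$. Set
$$\psi=U_2U_1\big(1_{\theta>2\eta}\operatorname{sgn}q_{\ell'}\big).$$
Then
$$\iint q_{\ell'}\psi\ge\bar q(\ell')-C[q_{\ell'}]_\eta,\qquad|\psi|\le1,\qquad|\nabla_v\psi|\le C/\eta,\qquad|\partial_s\psi|\le2\theta/\eta .$$
For the last bound, observe that every direction $\bar v$ contributing to $U_2$ has $2\eta<\theta(\bar v)\le\theta(v)+\eta$, and hence $\theta(\bar v)\le2\theta(v)$.

Let $\ell(s,v)=\pi(z'+sv',v)$ for $|s|\le1$. We have $|\ell(s,v)-\ell(\bar s,v)|=\theta|s-\bar s|$, and therefore
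$$\theta(v)|s-\bar s|+|v-\bar v|\le C|\ell(s,v)-\ell(\bar s,\bar v)|.$$
So $\psi$ defines a $C/\eta$-Lipschitz function on the set $\mathcal C$ of these lines. Extend it to $\mathcal L$ and multiply by $(1-\operatorname{dist}(\cdot,\mathcal C)/\eta)_+$. The resulting test function is supported on lines passing within $3\eta$ of $\ell'$. Testing $\pi_*\Delta\nu$ against it gives
$$\bar q\le CW_{1/\eta}(\pi_*\Delta\nu)+Cm_\eta[q]+\int_{\mathcal N}|\Delta\mu|.$$

*Dimension $n=2$.* If $|\phi|\le1$, then $\mathcal A\phi$ is $C/\eta$-Lipschitz on bounded sets. Hence
$$\bar t\le CW_{1/\eta}(\pi_*\Delta\nu)+\|(I-\mathcal A)\pi_*\Delta\nu\|,$$
and Proposition 4.3 applies.

In both cases, (5.2), Lemma 3.3 and Section 4 give $N_p\le C\|e_\eta\|_p+C\zeta N_p+C_\zeta\rho(\eta)$. A fixed small $\zeta$ yields (5.1).

Now use $W_{1/\eta}\le(1+(\kappa\eta)^{-1})W_\kappa$. With $t=\varepsilon_\infty/\kappa$, we obtain
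$$N_\infty\le C\big(\varepsilon_\infty+t/\eta+\rho(\eta)\big).$$
If $t\le1$, choose $\eta$ with $\eta\rho(\eta)=t$. The case $t>1$ is trivial. The estimate on $\Delta E$ follows in the same way from (5.2) and $\Theta_\eta\le C\eta^{n-1}$, which use only (H). ∎

### 5.2. Proof of Theorem 2.2

We use the covariance of (1.1) under rigid motions $R$ to gain regularity in the source variable. Let $R$ act on both lines of a pair, and let $|R|$ be its distance to the identity.

Using a countable dense family of test functions, choose a measurable $\Phi(\ell',\ell)$ that is bounded by $1$, is $1/\eta$-Lipschitz in $\ell$, and satisfies $\langle\Delta\alpha,\Phi\rangle\ge\frac12\|e_\eta\|_1$. Define
$$\bar\Phi(\ell',\ell)=\int\Phi(R\ell',R\ell)\varphi_\eta(R)\,dR,$$
where $\varphi_\eta$ is a smooth approximation of the identity at scale $\eta$, supported in $|R|\le\eta$.

On bounded sets, $\bar\Phi$ is $C/\eta$-Lipschitz in $\ell$, and $|\bar\Phi(R\ell',R\ell)-\bar\Phi(\ell',\ell)|\le C|R|/\eta$. Two nearby lines differ by a motion of size at most $C$ times their distance. So $\bar\Phi$ is jointly $C/\eta$-Lipschitz, and
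$$\|e_\eta\|_1\le CW_{1/\eta}(\Delta\alpha)+2\sup_{|R|\le\eta}\|R_*\Delta\alpha-\Delta\alpha\|. \tag{5.3}$$

The measure $R_*\alpha_j$ is the albedo kernel of medium $j$ moved by $R$.

If $\gamma\le1$, this motion changes $\sigma_j$ and $k_j$ by $O(\eta^\gamma)$ in $L^1$. Indeed, mollification in $x$ at scale $\eta$ makes an $L^1$ error $O(\eta^\gamma)$ and produces a gradient of $L^1$ norm $O(\eta^{\gamma-1})$. By Lemma 3.1, the supremum in (5.3) is $O(\eta^\gamma)$.

If $\gamma>1$, the moved pair $(E_j,f_j)$ is a $C^\gamma$ function of $R$ with values in $L^\infty$. Formula (3.1) is analytic in this pair, with uniform bounds. Thus $R\mapsto R_*\Delta\alpha$ is bounded in $C^\gamma$ near the identity, with values in finite measures. Its norm is the constant $\|\Delta\alpha\|\le CN_1$. By Lemma 3.2, the supremum is at most $C\zeta N_1+C_\zeta\eta^\gamma$.

In both cases, (5.1) and (5.3) give
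$$N_1\le C\big(W_{1/\eta}(\Delta\alpha)+\rho(\eta)\big).$$
The instrument changes a $1/\eta$-Lipschitz test function by at most $h/\eta$. Hence
$$W_{1/\eta}(\Delta\alpha)\le W_{1/\eta}(\mathcal B\Delta\alpha)+C(h/\eta)N_1.$$
The last term is absorbed when $\eta\ge C_1h$, with $C_1$ large. Take for $\eta$ the larger of $C_1h$ and the solution of $\eta\rho(\eta)=\varepsilon/\kappa$. If $C_1h>1$ or $\varepsilon/\kappa>1$, the estimate is trivial. ∎

### 5.3. Proof of Theorem 2.3

By Lemma 3.4, every test function $\phi$ in the definition of $W_\kappa$ satisfies
$$|\langle A_j(g-g_j),\phi\rangle|=|\langle g-g_j,A_j^*\phi\rangle|\le C\delta.$$
Therefore $\varepsilon_\infty\le C(\varepsilon+\delta)$, and Theorem 2.1 applies. ∎

### 5.4. Proof of Theorem 2.4

Let $\chi(x,v',v)\ge0$ be a small smooth function, supported where $x$ lies in a closed ball inside $X$, $v'$ is near $e_1$, and $v$ is near $-e_1$. We take it to be a positive constant on a smaller such set. Fix a nonzero $\varphi\in C_c^\infty(1,2)$ with $0\le\varphi\le1$.

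For small $b$, let $r$ range over the dyadic numbers in $[\sqrt b,r_*]$, where $r_*$ is small and fixed. Put $a_r=b/r$, so that $a_r\le\sqrt b\le r$. Take $\sigma_j=0$ and
$$k_{1,2}=\chi\Big(1\pm\sum_ra_r^\gamma\,\varphi\big(|v+v'|/r\big)\sin(x_1/a_r)\Big).$$
The summands have disjoint supports and uniformly bounded $C^\gamma$ norms. The incoming and outgoing directions are disjoint, so $K_j^2=0$. All hypotheses thus hold when $\chi$ is small, and
$$N_1\asymp\sum_ra_r^\gamma r^{n-1}\asymp\rho(b).$$

Fix $\ell'$, and fix $v$ in the support of the summand $r$. As the collision point moves along $\ell'$, the exit point on $\Gamma_+$ moves with speed at most $C\theta\le Cr$. Two integrations by parts give
$$\chi\sin(x_1/a_r)=\partial_sH+O(a_r^2),$$
where $H=O(a_r)$ and both terms are supported in $\operatorname{supp}\chi$. For a test function $\phi$ on $\Gamma_+$, evaluated at the exit point, we obtain
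$$\Big|\int\chi\sin(x_1/a_r)\,\phi\,ds\Big|\le C(\kappa a_rr+a_r^2)\le C\kappa b.$$
Integrating in $v$ and summing over $r$ gives $W_{1,\kappa}(A_1g,A_2g)\le C\kappa b\rho(b)$ for every unit source.

Choose $b$ so that this bound equals $\varepsilon$. Then $N_1\ge c\,\omega(\varepsilon/\kappa)$. The lower bound $c\varepsilon$ is given by the pair $k_{1,2}=(1\pm c\varepsilon)\chi$. This proves the first assertion.

For the second, let $\mathcal B$ convolve the outgoing position $z\in v^\perp$ with a radial Schwartz probability density at scale $8b$, whose Fourier transform is supported in $|\xi|\le1/(8b)$. Its width is $Cb$, and we choose $b$ so that this equals $h$.

On the support of the summand $r$, the convolution kernel, as a function of the collision parameter $s$, has spectrum in $|\xi|\le\theta/(8b)\le1/(4a_r)$. The function $\chi\sin(x_1/a_r)$ oscillates at frequency at least $1/(2a_r)$. It therefore differs by $O(a_r^m)$ in $L^1(ds)$, for every $m$, from a function with no spectrum in that interval. Hence $\|\mathcal B\Delta\alpha\|\le C_mb^{m/2}$. ∎

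### 5.5. Proof of Proposition 2.5

Let $n\ge3$, and let $\psi(x,v',v)$ be smooth and vanish near $v=\pm v'$. It defines a Lipschitz function on the set of pairs $(\pi(x,v'),\pi(x,v))$ with $x\in\overline B$, and this function vanishes on the diagonal. Extend it and cut it off at distance $\eta$ from that set. The bound (6.1) below uses only (H), and gives
$$\Big|\int\Delta(\tilde Ek)\,\psi\Big|\le C_\psi\big(\varepsilon_1/\eta+\eta\log(e/\eta)\big).$$
Such functions $\psi$ are dense in $L^1$, which proves the first assertion.

Let $n=2$. Choose short arcs $V_1,V_2,V_3$ around the angles $0,\pi/4,\pi/2$. Choose a disc $\Omega\subset X$ so small that any two lines meeting $\Omega$, with directions in $V_1$ and $V_3$, intersect in $X$. Divide $V_2$ into $2m$ equal arcs, and let $V_2^\pm$ be the unions of the odd and of the even ones. For a small fixed $c_0>0$, take $\sigma_j=0$ and
$$k_1=c_01_\Omega\big(1_{V_1\times V_2^+}+1_{V_2^+\times V_3}\big),\qquad k_2=c_01_\Omega\big(1_{V_1\times V_2^-}+1_{V_2^+\times V_3}\big)+k_*.$$

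The only multiple scattering in medium 1 is $V_1\to V_2^+\to V_3$. Its kernel $F(\ell',\ell)\ge0$ is bounded uniformly in $m$, since the arcs are transversal. By the rotational symmetry of $\Omega$, its total mass is a positive constant independent of $m$. Define
$$k_*(x,v',v)=\theta(v',v)\,F(\pi(x,v'),\pi(x,v)).$$
Single scattering by $k_*$ reproduces $F$ exactly, and medium 2 has no multiple scattering. Both media satisfy (H) if $c_0$ is small.

The albedo kernels now differ only in that particles scattered into $V_2^+$ are replaced by particles scattered into $V_2^-$. Thus $\varepsilon_\infty\le C/m$, whereas $\int(k_2-k_1)=\iint F\ge c$. ∎

## 6. Proofs of Propositions 4.1, 4.2 and 4.3

### 6.1. Proof of Proposition 4.1

Let $d(x)$ now denote the distance from $x$ to $\ell'$. Project orthogonally to $v'$. We see that the section $\mathcal N_x$ lies within $C\eta/d(x)$ of the great circle in the plane determined by $x$ and $\ell'$. Hence $|\mathcal N_x|\le C\min(1,\eta/d(x))^{n-2}$.

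Integrating $|x-y|^{1-n}$ in the direction $v'$ gives $C|x_\perp-y_\perp|^{2-n}$, where $\perp$ denotes the component orthogonal to $v'$. By (3.4) and radial rearrangement in $\mathbb R^{n-1}$, any $\nu$ with $|\nu|\le\bar\nu\otimes dv$ satisfies
$$\int_{\mathcal N}|PT\nu|\le C\|f\|_\infty\|\bar\nu\|\int_0^2\min(1,\eta/r)^{n-2}dr\le C\|f\|_\infty\|\bar\nu\|\times\begin{cases}\eta\log(e/\eta),&n=3,\\ \eta,&n\ge4.\end{cases} \tag{6.1}$$
This proves the proposition for $\gamma\le1$, except when $(n,\gamma)=(3,1)$. In the remaining cases we use
$$\Delta\mu=P_1T\Delta\nu+QT\nu_2. \tag{6.2}$$

*Case $(n,\gamma)=(3,1)$, $p=1$.* Split $T$ into flights shorter and longer than $\zeta$. The long flights contribute at most $C\zeta^{-2}$ pointwise to each $\mu_j$, and $|\mathcal N|\le C\eta$. By (6.2) and Lemma 3.1, the short flights contribute at most $C\zeta N_1$ to $\int\|\Delta\mu\|\,d\ell'$. The total is at most $C\zeta N_1+C_\zeta\eta$.

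*Case $(n,\gamma)=(3,1)$, $p=\infty$.* We first show that
$$\|q\|_\infty\le CN_\infty^{1/22}. \tag{6.3}$$
Fix $x_*\in X$ and $(x,v',v)\in X\times V^2$. For small $t$, put $\bar x=(1-t^2)x+t^2x_*$. Let $\bar v$ point from $\bar x$ to $x+\max(\tau_+(x,v),t)v$, so that $|\bar v-v|\le Ct$.

If $\tau_+(x,v)\ge t$, the rays $(x,v)$ and $(\bar x,\bar v)$ have the same exit point. Otherwise both exit times are at most $2t$. Define $\bar v'$ in the same way using $\tau_-$. Then $\tilde E_jk_j$ changes by $O(t)$ between $(x,v',v)$ and $(\bar x,\bar v',\bar v)$.

The point $\bar x$ is at distance at least $ct^2$ from $\partial X$. By convexity, $\tau_\pm$ are $Ct^{-2}$-Lipschitz near it. So $\tilde E_jk_j$ varies by $O(t)$ on a seven-dimensional ball of radius $ct^3$ centered at $(\bar x,\bar v',\bar v)$. Averaging over this ball gives
$$|\Delta(\tilde Ek)(x,v',v)|\le Ct+Ct^{-21}N_1.$$
Since $|q|\le C(|\Delta(\tilde Ek)|+\|\Delta E\|_\infty)$, we obtain (6.3).

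By (3.2) and Lemma 3.1, $|\Delta\nu|\le\bar\nu'\otimes dv$ for a measure with $\|\bar\nu'\|\le C\|q\|_\infty$. Apply (6.1) to both terms of (6.2), and then use Young's inequality:
$$\int_{\mathcal N}|\Delta\mu|\le C\eta\log(e/\eta)\,N_\infty^{1/22}\le\zeta N_\infty+C_\zeta\eta.$$

*Case $\gamma>1$.* For each $(y,w)$ there is $t_0$ such that $d(y+tw)\ge\theta(w,v')|t-t_0|$. Consequently
$$\int_0^2|\mathcal N_{y+tw}|\,dt\le C\min\big(1,\eta/\theta(w,v')\big)^{1/2},$$
and
$$\int_{\mathcal N}|P_1T\Delta\nu|\le C\Theta_{\Lambda\eta}+C\Lambda^{-1/2}\|\Delta\nu\|.$$
Since $\Lambda$ is arbitrary, this term is negligible.

The other term of (6.2) contributes at most
$$\int\bar\nu_{\ell'}(dy)\int_Vdw\iint_Z|q(y+tw,w,v)|\,dt\,dv,\qquad Z=\{(t,v):v\in\mathcal N_{y+tw}\}.$$
The directions with $\theta(w,v')\le\zeta$ give at most $\mathcal G_\zeta\bar q$. Fix any other $w$, write $\bar q=\bar q(\pi(y,w))$, and let $\beta(v)$ be the distance from $v$ to $\operatorname{span}(v',w)$. We split $Z$ into two parts.

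Suppose first that $\beta(v)\ge\sqrt\eta$. Let $\Pi$ be the orthogonal projection onto $\{v,v'\}^\perp$. The distance between $\pi(y+tw,v)$ and $\ell'$ is $|\Pi(y+tw-z')|$, and
$$|\Pi w|\ge|v'\wedge w\wedge v|\ge\zeta\beta.$$
For fixed $v$, the section of $Z$ therefore lies in an interval of length $C\eta/(\zeta\beta)$. By (3.6) in the variable $t$, this part contributes at most
$$C\zeta\bar q+C_\zeta\int_{\sqrt\eta}^1(\eta/\beta)^{\gamma+1}\beta^{n-3}d\beta\le C\zeta\bar q+C_\zeta\rho(\eta).$$
We used $\eta\le\beta^2$ and (3.5).

Suppose next that $\beta(v)<\sqrt\eta$. For fixed $t$, these directions in $Z$ lie within $C_\zeta\min(\sqrt\eta,\eta/|t-t_0|)$ of a great circle. By (3.6) in the variable $v$, they contribute at most
$$C\zeta\bar q+C_\zeta\int_{\mathbb R}\min(\sqrt\eta,\eta/|t|)^{\gamma+n-2}dt\le C\zeta\bar q+C_\zeta\eta^{(\gamma+n-1)/2}.$$

Integrate in $(y,w)$ and apply Lemma 3.1 to conclude. ∎

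### 6.2. Proof of Proposition 4.2

Consider a line meeting $B$ and a function $F(s,\vartheta)$ along it, supported in $|s|\le1$. Let $\Sigma F$ be the image of $F\,ds\,d\vartheta$ in $\mathcal L$. We claim that
$$\|(I-\mathcal A)\Sigma F\|\le C[F]_{4\eta}. \tag{6.4}$$

The outgoing line has coordinate $z=a(\vartheta)+sb(\vartheta)$, where $a$ and $b$ are $1$-Lipschitz and $|b|=\theta$. Thus $\Sigma F$ has density $F/|b|$. The directions with $\theta\le4\eta$ are controlled by the last term of (3.7).

For $\theta>4\eta$, consider a shift $(y,y')$ with $|y|,|y'|\le\eta$, and use bars for values at $\bar\vartheta=\vartheta+y'$. The $L^1(dz)$ norm of the difference of the densities is
$$\int\big|F(s,\bar\vartheta)-(\bar b/b)F(S,\vartheta)\big|\,ds,\qquad S=s+\frac{\bar a-a+s(\bar b-b)-y}{b}.$$
Since $|1-\bar b/b|\le\eta/\theta\le1/4$, this is at most
$$\int|F(s,\bar\vartheta)-F(s,\vartheta)|\,ds+\int|F(s,\vartheta)-F(S,\vartheta)|\,ds+C\frac\eta\theta\int|F(s,\vartheta)|\,ds.$$
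The middle integrand vanishes unless $|s|\le2$, and in that range $|S-s|\le4\eta/\theta$. As $y$ varies, $S$ is uniformly distributed on an interval of length $2\eta/\theta$. Averaging over the shifts proves (6.4).

By (3.2), $\pi_*\Delta\nu$ is a superposition of single scattering distributions from lines and half-lines. Writing $m=m_{4\eta}$, we obtain
$$\|(I-\mathcal A)\pi_*\Delta\nu\|\le C\Big(m[q]+\mathcal G_1m[q]+\int m[f_1](\pi(y,w))\,|\Delta\nu|(dy,dw)\Big).$$
The first two terms are negligible by Lemmas 3.1 and 3.3. If $\gamma\le1$, the third is at most $2\mathcal G_1m[f_1]$, whose $L^p$ norm is $O(\rho(\eta))$. If $\gamma>1$, Lemma 3.3 with exponent $1$ and $p=\infty$ bounds it by $C\eta\log(e/\eta)\|\Delta\nu\|$. It is negligible in both cases. ∎

### 6.3. Proof of Proposition 4.3

The letters $a,b,a',b'$ denote lines meeting $B$. For nonparallel $a,b$, let $x_{ab}$ be their intersection point and $\theta_{ab}=\theta(v_a,v_b)$. Then $da\,db=\theta_{ab}\,dx\,dv_a\,dv_b$. Put
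$$\hat q(a,b)=\frac{q(x_{ab},v_a,v_b)}{\theta_{ab}},\qquad G(a,b)=\frac{1_B(x_{ab})}{\theta_{ab}}+\log\frac e{\theta_{ab}}.$$
We have $\int|\hat q(a,b)|\,db=\bar q(a)$. Let $\hat t(a,\cdot)$ be the density of $\pi_*\Delta\nu$ for the source $a$.

The symmetric kernel $G$ defines a bounded operator on $L^1$ and $L^\infty$. Integrating first over parallel lines $b$, we also find
$$\Upsilon(\lambda):=\sup_{a,x}\int G(a,b)e^{-\lambda\operatorname{dist}(x,b)^2}db\le C\int_0^1\Big(\min\big(1,\tfrac1{\theta\sqrt\lambda}\big)+\tfrac{\log(e/\theta)}{\sqrt\lambda}\Big)d\theta\longrightarrow0$$
as $\lambda\to\infty$.

*Step 1: one-sided solutions.* Let $H$ be a closed half-plane bounded by $a$, with inner normal $\mathbf e$ and height function $y\ge0$. Define
$$T_HF(x,w)=\begin{cases}\int_0^\infty F(x-tw,w)\,dt,&w\cdot\mathbf e>0,\\ -\int_0^\infty F(x+tw,w)\,dt,&w\cdot\mathbf e<0.\end{cases}$$
This is a right inverse of $w\cdot\nabla$ that only involves points of smaller height. Set
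$$r_a=\sum_{i\ge1}(T_HP_1)^iJ_a.$$
Every term is supported in $H$.

Let $L(y)=1_{(0,2)}(y)\log(4/y)$. Use polar coordinates and integrate $|x-x'|^{-1}$ parallel to $a$. By induction, the $i$th term satisfies
$$\int|(T_HP_1)^iJ_a|\,dw\le C^iL^{*i}(y)\quad\text{on }B.$$
The function $L*L$ is bounded, and $\|e^{-\lambda y}L\|_{L^1}\to0$ as $\lambda\to\infty$. The series therefore converges whatever the size of $P_1$, and $\int|r_a|\,dw\le CL(y)$ on $B$. Inserting this in $r_a=T_HP_1(J_a+r_a)$ gives
$$|r_a(x,w)|\le CG(a,\pi(x,w)).$$

Thus $J_a+r_a$ solves $w\cdot\nabla u=P_1u$, with incoming data $\delta_a+O(G(a,\cdot))$. By reversing velocities, we construct in the same way a solution $J_b+r_b^*$ of $-w\cdot\nabla u^*=P_2^*u^*$. It is supported on either prescribed side of $b$ and obeys the same bounds, with outgoing data $\delta_b+O(G(b,\cdot))$.

*Step 2: an integral identity.* Let $u$ and $u^*$ be bounded solutions of these two equations. Subtract from $u$ the solution in medium 2 with the same incoming data, and apply Green's formula. We get
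$$\int u^*Qu=\iint u_{\rm in}(a')\,\hat t(a',b')\,u^*_{\rm out}(b')\,da'db'.$$
Fix a choice of left or right side for each of the two families of Step 1, and superpose them with arbitrary bounded weights in $a$ and $b$. All integrals converge absolutely. For almost every $(a,b)$, and for all four choices of sides, it follows that
$$\Big|\hat q(a,b)+\int r_a\hat q(a',b)\,da'+\int\hat q(a,b')r_b^*\,db'+\iint r_a\hat q(a',b')r_b^*\,da'db'\Big|\le C\big((I+G)|\hat t|(I+G)\big)(a,b). \tag{6.5}$$
In each integral, $r_a$ and $r_b^*$ are evaluated at the intersection point of the two lines appearing in $\hat q$, in the directions of $a'$ and $b'$ respectively. This point lies in both of the chosen half-planes.

*Step 3: absorption of the remainders.* Let $x_0=x_{ab}\in B$. Choose $e_a=\pm v_a$ and $e_b=\pm v_b$ with $e_a\cdot x_0\ge0$ and $e_b\cdot x_0\ge0$. Choose the half-planes whose intersection is $x_0+\mathbb R_+e_a+\mathbb R_+e_b$. At every point $x$ of this sector,
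$$|x|^2\ge|x_0|^2+|x-x_0|^2\ge|x_0|^2+\max\big(\operatorname{dist}(x,a),\operatorname{dist}(x,b)\big)^2.$$

Put $\hat q_\lambda=e^{\lambda|x_{ab}|^2}|\hat q|$ and $\bar q_\lambda(a)=\int\hat q_\lambda(a,b)\,db$, which is a bounded function. Multiply (6.5) by $e^{\lambda|x_0|^2}$ and integrate over the lines $b$ with $x_{ab}\in B$. In the two terms containing $r_b^*$, use the distance to $b$. In the other one, use the distance to $a$. This gives
$$\bar q_\lambda\le Ce^\lambda(I+G)\bar t+C\Upsilon(\lambda)(I+G)\bar q_\lambda+C\mathcal R, \tag{6.6}$$
where $C$ is independent of $\lambda$ and
$$\mathcal R(a)=\iint G(a,a')\,\hat q_\lambda(a',b)\,e^{-\lambda\operatorname{dist}(x_{a'b},a)^2}da'db .$$

We have $\|\mathcal R\|_1\le\Upsilon(\lambda)\|\bar q_\lambda\|_1$. For a fixed large $\lambda$, (6.6) yields $\|\bar q_\lambda\|_1\le Ce^\lambda\|\bar t\|_1$. This is the case $p=1$.

For $p=\infty$, use $\mathcal R\le G\bar q_\lambda$ and split the integral at $\theta_{aa'}=\theta_0$:
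$$\|\mathcal R\|_\infty\le C\theta_0\log(e/\theta_0)\|\bar q_\lambda\|_\infty+C\theta_0^{-1}\|\bar q_\lambda\|_1 .$$
For a fixed small $\theta_0$, the first term is absorbed in (6.6). The second is controlled by the case $p=1$, since $\|\bar t\|_1\le C\|\bar t\|_\infty$. ∎
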